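\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\def\R{\mathbb R}
\def\M{{\bf M}}

\begin{document}

\title[Short proofs of time analyticity]{Short proofs of time analyticity for the heat and Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two time analyticity theorems of Dong and Zhang. The first concerns solutions of the heat equation with exponential growth of order $2$ on a complete manifold whose Ricci curvature is bounded below. It follows by iterating one pointwise bound for $\partial_t u$, which is the Li-Yau inequality for the two functions $\sup|u|\pm u$. No integral estimate or volume comparison is needed, and the radius of analyticity has the optimal order in the growth constant.

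The second theorem concerns bounded mild solutions of the Navier-Stokes equations in $\R^d$. It follows from the usual local existence argument, carried out in a norm that controls all time derivatives at once. This proof uses real variables only, and it needs neither combinatorial lemmas nor an induction on the order of the derivative.
\end{abstract}
\maketitle

\section{Introduction}

A local solution of the heat equation in $\R^d$ is analytic in space, but it can fail to be analytic in time, even at every time \cite{YZZ}. Positive results therefore require some global information, such as a growth restriction or a boundary condition. See \cite{Wi} for the heat equation, and \cite{Ma}, \cite{Gi}, \cite{FT}, and \cite{GJMY} for the Navier-Stokes equations, where the usual method is to make time complex.

On manifolds with Ricci curvature bounded below, Zhang \cite{Z} proved that ancient solutions of exponential growth are analytic in time. Dong and Zhang \cite{DZ} reached the sharp class, exponential growth of order $2$, and used the result to characterize the solvability of the backward heat equation. Their proof iterates two energy inequalities on nested cylinders, returns to pointwise bounds by a parabolic mean value inequality, and controls the resulting volume ratios by the Bishop-Gromov theorem. For later extensions, see \cite{WuJ}, \cite{WuL}, and \cite{Ze}. In the same paper, Dong and Zhang proved by a real variable method that bounded mild solutions of the Navier-Stokes equations are analytic in time. They estimate $\partial_t^n(t^nu)$ inductively, using two combinatorial lemmas and a Gronwall inequality. This method was developed further in \cite{WGX}.

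The first goal of this note is a proof of the heat equation theorem that stays in the supremum norm. The Li-Yau inequality \cite{LY} bounds the time derivative of a positive solution from below. Applied to both $\sup|u|+u$ and $\sup|u|-u$, it bounds $|\partial_tu|$ for a solution of arbitrary sign, and $k$ repetitions of this bound prove the theorem. The cylinders on which we iterate are those of \cite{DZ}, and the iteration is the one familiar for harmonic functions \cite[Theorem 2.10]{GT}. Adding a constant to a solution in order to apply a gradient estimate is also a known device; see, for instance, the proof of \cite[Theorem 1.2(b)]{SZ}. For positive ancient solutions, the Li-Yau inequality was used to control time derivatives in \cite{LZ}. What seems to have been missed is that these ideas replace all of the integral estimates in \cite{DZ}.

The second goal is a short real variable proof of the Navier-Stokes theorem. We run the standard fixed point argument for bounded data \cite[Section 4]{KNSS} in a norm taken from Cauchy's method of majorants. The norm is submultiplicative and is not increased by the substitution $t\mapsto\theta t$, $0<\theta\le1$, and these two properties do the work of the combinatorics. The argument is a real variable counterpart of Picard iteration in complex time. Rescaling time to obtain analyticity is also the basis of the parameter trick in \cite{An}.

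Section 2 treats the heat equation and Section 3 the Navier-Stokes equations. The two sections are independent, and neither uses a result of \cite{DZ}.

\section{The heat equation}

Throughout this section, $\M$ is a complete, noncompact Riemannian manifold of dimension $d$ with a base point $0$. We write $d(x,y)$ for the distance, $B(x,r)$ for the closed geodesic ball, and
$$
Q_r(t,x)=[t-r^2,t]\times B(x,r).
$$
The following is \cite[Theorem 2.1]{DZ}, with explicit constants and the convention $0^0=1$.

\begin{theorem}\label{thm-heat}
Suppose that $Ric\ge-(d-1)K_0$ for a constant $K_0\ge0$. Let $u$ be a smooth solution of $\partial_tu=\Delta u$ on $[-2,0]\times\M$ such that
\begin{equation}\label{growth}
|u(t,x)|\le A_1e^{A_2d^2(x,0)}\quad\text{on }[-2,0]\times\M,
\end{equation}
where $A_1,A_2>0$. Put $A_3=C(1+K_0+A_2)$, where $C\ge1$ is a suitable constant depending only on $d$. Then $u$ is analytic in $t\in[-1,0]$ with radius $\delta=1/(eA_3)$. Moreover,
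$$
u(t,x)=\sum_{j=0}^\infty a_j(x)\frac{t^j}{j!}\qquad\text{for }-\delta<t\le0,
$$
where $\Delta a_j=a_{j+1}$ and
$$
|a_j(x)|\le A_1A_3^{j+1}j^je^{2A_2d^2(x,0)},\qquad j=0,1,2,\ldots.
$$
\end{theorem}

We use the local Li-Yau inequality \cite[Theorem 1.2]{LY}, with zero potential and $\alpha=2$, in the following form. If $Ric\ge-(d-1)K_0$ and $v$ is a positive smooth solution of the heat equation in $Q_r(t,x)$, then
\begin{equation}\label{liyau}
\frac{|\nabla v|^2}{v^2}-2\,\frac{v_t}{v}\le C_d\,(r^{-2}+K_0)\quad\text{at the point }(t,x),
\end{equation}
where $C_d\ge1$ depends only on $d$. Its only role is to give the next lemma, which can also be proved directly (Remark \ref{rem-direct}).

\begin{lemma}\label{lem-step}
If $Ric\ge-(d-1)K_0$ and $u$ is a smooth solution of the heat equation in $Q_r(t,x)$, then
$$
|u_t(t,x)|\le C_d\,(r^{-2}+K_0)\sup_{Q_r(t,x)}|u|.
$$
\end{lemma}

\begin{proof}
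Let $S>\sup_{Q_r(t,x)}|u|$. Both functions $v=S\pm u$ solve the heat equation and satisfy $0<v<2S$ in $Q_r(t,x)$. Dropping the gradient term in \eqref{liyau}, we find at $(t,x)$ that
$$
\mp u_t=-v_t\le\tfrac12C_d\,(r^{-2}+K_0)\,v\le C_d\,(r^{-2}+K_0)\,S.
$$
Now let $S$ decrease to the supremum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-heat}]
Fix $(t,x)\in[-3/2,0]\times\M$ and an integer $k\ge1$. Put $\tau=1/(2+2A_2)$, $r=\sqrt{\tau/k}$, and
$$
\Omega_j=[t-jr^2,t]\times B(x,jr)\subset[-2,0]\times\M,\qquad j=0,1,\ldots,k.
$$
If $j<k$ and $(s,y)\in\Omega_j$, then $Q_r(s,y)\subset\Omega_{j+1}$. Every time derivative of $u$ solves the heat equation, so Lemma \ref{lem-step} gives
$$
\sup_{\Omega_j}|\partial_t^{k-j}u|\le C_d\Big(\frac k\tau+K_0\Big)\sup_{\Omega_{j+1}}|\partial_t^{k-j-1}u|,\qquad j=0,\ldots,k-1.
$$
For $y\in B(x,kr)$ we have $d^2(y,0)\le2d^2(x,0)+2k\tau$. Since $2A_2\tau\le1$, \eqref{growth} shows that $|u|\le A_1e^ke^{2A_2d^2(x,0)}$ on $\Omega_k$. Chaining the $k$ inequalities, we obtain
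\begin{equation}\label{derivs}
|\partial_t^ku(t,x)|\le A_1(A_3k)^ke^{2A_2d^2(x,0)},\qquad A_3=2eC_d(1+K_0+A_2).
\end{equation}
By \eqref{growth}, this also holds for $k=0$.

Let $t_0\in[-1,0]$, $t\le0$, and $|t-t_0|<\delta$. As $\delta<1/2$, the bound \eqref{derivs} is valid between $t_0$ and $t$. Since $k^k\le e^kk!$, the $k$-th remainder in the Taylor expansion of $u(\cdot,x)$ about $t_0$ is at most
$$
A_1e^{2A_2d^2(x,0)}\big(|t-t_0|/\delta\big)^k,
$$
which tends to $0$. This proves the analyticity. For $t_0=0$ the coefficients are $a_j=\partial_t^ju(0,\cdot)$. They satisfy $\Delta a_j=a_{j+1}$ because $\partial_t^ju$ solves the heat equation, and \eqref{derivs} gives the stated bound.
\end{proof}

\begin{remark}
For large $A_2$, the order $1/A_2$ of the radius cannot be improved. On $\R^d$, the solution $(T-t)^{-d/2}e^{|x|^2/(4(T-t))}$, $T>0$, satisfies \eqref{growth} with $A_2=1/(4T)$, and its Taylor series at $t=0$ has radius $T$.
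\end{remark}

\begin{remark}\label{rem-direct}
The proof above is complete as it stands. To show that little of the depth of \eqref{liyau} is involved, we also derive Lemma \ref{lem-step}, with another dimensional constant, by Bernstein's classical method. Only Bochner's formula and the Laplacian comparison theorem are needed.

Replacing $r$ by $\min\{r,K_0^{-1/2}\}$ and rescaling, we may assume that $K_0\le1$ and that the cylinder is $Q_1(0,x_0)$. With $L=\partial_t-\Delta$, we have
$$
Lu^2=-2|\nabla u|^2,\quad L|\nabla u|^2\le-2|\nabla^2u|^2+2d|\nabla u|^2,\quad Lu_t^2=-2|\nabla u_t|^2,
$$
and $u_t^2\le d|\nabla^2u|^2$. Let $\ell=d(\cdot,x_0)$ and $\varphi=1+t-\ell^2$, and consider the compact set $D=\{t\le0,\ \varphi\ge0\}\subset Q_1(0,x_0)$. In $D$, away from the cut locus of $x_0$, we have $|\nabla\varphi|\le2$ and, by Laplacian comparison, $L\varphi\le1+6d$. For $(w,m)=(u_t,4)$ or $(\nabla u,2)$, Young's inequality then gives
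\begin{align*}
L(\varphi^m|w|^2)&=\varphi^mL|w|^2+|w|^2L\varphi^m-2\nabla\varphi^m\cdot\nabla|w|^2\\
&\le\varphi^m\big(L|w|^2+|\nabla w|^2\big)+c\,\varphi^{m-2}|w|^2,
\end{align*}
with $c=c(d)$. Choose $a=d(c+1)$ and $b=a(c+2d)$. Then
$$
F=\varphi^4u_t^2+a\varphi^2|\nabla u|^2+bu^2\quad\text{satisfies}\quad LF\le-\varphi^2u_t^2-|\nabla u|^2.
$$
At a point $(t_1,x_1)$ where $F$ attains its maximum over $D$, either $\varphi=0$, or $\varphi>0$ and $LF\ge0$. In the second case $u_t$ and $\nabla u$ vanish there. In both cases $F=bu^2$ at this point, and so $u_t^2(0,x_0)\le F(0,x_0)\le b\sup_Du^2$.

If $\varphi(t_1,x_1)>0$ and $x_1$ is a cut point of $x_0$, we use Calabi's trick \cite{Ca}. Replace $\ell$ by $\ell(x_1)/2+d(\cdot,z)$, where $z$ is the midpoint of a minimizing geodesic from $x_0$ to $x_1$. The new function is smooth near $x_1$ and is at least $\ell$, with equality at $x_1$. Hence the new $F$ still has a local maximum at $(t_1,x_1)$. The two bounds on $\varphi$ remain true at that point, since $\ell\coth(\ell/2)\le3$ for $0<\ell\le1$, and the argument applies as before.
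\end{remark}

\section{The Navier-Stokes equations}

Let $\Gamma(t)=(4\pi t)^{-d/2}e^{-|x|^2/(4t)}$, let $\mathcal P$ be the Helmholtz projection, and let $K(t)$ be the kernel of $e^{t\Delta}\mathcal P\operatorname{div}$. As usual (see \cite{KNSS}), a bounded mild solution of
\begin{equation}\label{ns}
u_t-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad\operatorname{div}u=0
\end{equation}
is a bounded measurable vector field, with $u(0)$ divergence free, such that
\begin{equation}\label{mild}
u(t)=\Gamma(t)*u(0)-\mathcal B(u,u)(t),
\end{equation}
where $*$ is convolution in space and
$$
\mathcal B(f,g)(t)=\int_0^tK(t-s)*(f\otimes g)(s)\,ds.
$$
The following is \cite[Theorem 3.1]{DZ}.

\begin{theorem}\label{thm-ns}
Let $u$ be a mild solution of \eqref{ns} on $[0,1]\times\R^d$ with $|u|\le A$ for some $A>0$. There is $N\ge1$, depending only on $d$ and $A$, such that
$$
\sup_{t\in(0,1]}t^n\|\partial_t^nu(t)\|_{L_\infty(\R^d)}\le N^{n+1}n^n\qquad\text{for all }n\ge1.
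$$
In particular, $u$ is analytic in time on $(0,1]$.
\end{theorem}

The time derivatives of $K$ are not integrable near $t=0$. We avoid this difficulty by rescaling the integral in $\mathcal B$ to a fixed interval, so that each derivative of $K$ comes with a matching power of its argument. The existence of the time derivatives of $u$ is part of what we prove.

Fix $\rho=1/(4ed)$. For a smooth function $f$ from $(0,T]$ to a Banach space, define its majorant by
$$
[f](t)=\sum_{n=0}^\infty\frac{(\rho t)^n}{n!}\,\|f^{(n)}(t)\|.
$$
The Leibniz rule and the chain rule give
\begin{equation}\label{rules}
[f\cdot g]\le[f]\,[g],\qquad[f(\theta\,\cdot)](t)=[f](\theta t)\quad(0<\theta\le1),
\end{equation}
for any bilinear product with $\|y\cdot z\|\le\|y\|\,\|z\|$. Vectors and tensors carry their Euclidean norms, so this covers the tensor product of bounded fields and the convolution of $L_1$ with $L_\infty$. The scalar function $t$ has majorant $(1+\rho)t\le2t$.

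We need two standard facts about $K$. Taking Fourier transforms, one sees that
$$
K_{ijk}(t)=\delta_{ij}\partial_k\Gamma(t)+\int_t^\infty\partial_i\partial_j\partial_k\Gamma(s)\,ds.
$$
By scaling, $\|\nabla^m\Gamma(s)\|_{L_1}$ is a constant multiple of $s^{-m/2}$. Hence, with $C_0=C_0(d)$,
\begin{equation}\label{kernel}
\|K(t)\|_{L_1}\le C_0t^{-1/2},\qquad K(t+s)=K(t)*\Gamma(s).
\end{equation}

\begin{lemma}\label{lem-kernel}
As $L_1$-valued functions, $\Gamma$ and $K$ are smooth for $t>0$, with $[\Gamma](t)\le2$ and $[K](t)\le3C_0t^{-1/2}$.
\end{lemma}

\begin{proof}
The smoothness of $\Gamma$ is clear, and that of $K$ follows from \eqref{kernel}. From $\Delta\Gamma=\big(\frac{|x|^2}{4t^2}-\frac d{2t}\big)\Gamma$ we get $\|\Delta\Gamma(t)\|_{L_1}\le d/t$. For $n\ge1$, the derivative $\Gamma^{(n)}(t)=\Delta^n\Gamma(t)$ is the convolution of $n$ copies of $\Delta\Gamma(t/n)$. Therefore
$$
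\frac{(\rho t)^n}{n!}\|\Gamma^{(n)}(t)\|_{L_1}\le\frac{(\rho dn)^n}{n!}\le4^{-n}.
$$
By \eqref{kernel}, $K^{(n)}(t)=K(t/2)*\Gamma^{(n)}(t/2)$, so the $n$-th term of $[K](t)$ is at most $\sqrt2\,C_0t^{-1/2}2^{-n}$. It remains to sum over $n\ge0$.
\end{proof}

Let $X_T$ be the space of smooth functions $f:(0,T]\to C_b(\R^d;\R^d)$, the target having the supremum norm, for which
$$
\|f\|_{X_T}=\sup_{0<t\le T}[f](t)<\infty.
$$
This is a Banach space: a Cauchy sequence converges locally uniformly together with all its derivatives, and then converges in norm by Fatou's lemma.

\begin{proposition}\label{prop-bilinear}
If $f,g\in X_T$, then $\mathcal B(f,g)\in X_T$ and
$$
\|\mathcal B(f,g)\|_{X_T}\le12C_0\sqrt T\,\|f\|_{X_T}\|g\|_{X_T}.
$$
\end{proposition}

\begin{proof}
The substitution $s=(1-\theta)t$ gives
$$
\mathcal B(f,g)(t)=\int_0^1t\,K(\theta t)*(f\otimes g)\big((1-\theta)t\big)\,d\theta.
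$$
By \eqref{rules} and Lemma \ref{lem-kernel}, the integrand, as a function of $t$, has majorant at most
$$
2t\cdot3C_0(\theta t)^{-1/2}\,\|f\|_{X_T}\|g\|_{X_T}.
$$
In particular, each of its $t$-derivatives is $O(\theta^{-1/2})$, locally uniformly in $t$. We may therefore differentiate under the integral any number of times, and integration in $\theta$ gives the estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ns}]
Put $T=\min\{1,(108C_0A)^{-2}\}$, so that $12C_0\sqrt T\le1/(9A)$. Fix $a\in[0,1)$ and define
$$
\Phi(v)(t)=\Gamma(t)*u(a)-\mathcal B(v,v)(t).
$$
The first term has norm at most $2A$ in $X_T$, by Lemma \ref{lem-kernel}. By Proposition \ref{prop-bilinear}, $\Phi$ maps the ball $\|v\|_{X_T}\le3A$ into itself and has Lipschitz constant at most $2/3$ there. Let $v$ be its fixed point in this ball.

By \eqref{mild} and the semigroup identities for $\Gamma$ and $K$, the function $w=u(a+\cdot)$ also satisfies $w=\Phi(w)$, on the interval $I=(0,\min\{T,1-a\}]$. Thus $v-w=\mathcal B(w-v,w)+\mathcal B(v,w-v)$, and \eqref{kernel} gives
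$$
\sup_{I\times\R^d}|v-w|\le2C_0\sqrt T\cdot4A\sup_{I\times\R^d}|v-w|\le\tfrac12\sup_{I\times\R^d}|v-w|.
$$
Hence $u(a+\cdot)=v$ on $I$. Since $a$ is arbitrary, $u$ is smooth in time on $(0,1]$.

Given $t\in(0,1]$, take $\tau=\min\{t,T\}$ and $a=t-\tau$. Then $\tau\in I$ and $\tau\ge Tt$, so the $n$-th term of $[v](\tau)\le3A$ yields
$$
t^n\|\partial_t^nu(t)\|_{L_\infty}\le3A\,(\rho T)^{-n}\,n!.
$$
This is the asserted bound with $N=\max\{3A,1/(\rho T)\}$, and analyticity follows from Taylor's formula.
\end{proof}

\end{document}
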